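\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ling}[1]{#1_{\mathrm{lg}}}
\newcommand{\torf}[1]{#1_{\mathrm{tf}}}
\newcommand{\cc}{\mathrm c}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
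\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Dagger completions over general base rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyer and Mukherjee showed that dagger algebras over a complete discrete
valuation ring are closed under extensions, and they gave a formula for the
dagger completion of a bornological algebra. We prove that, over a commutative
ring $R$ with a finitely generated ideal $I$, each of these theorems holds if
and only if the complement of $\Spec R/I$ in $\Spec R$ is affine. Completions
then preserve algebraic torsion-freeness as well, which was left open even for
discrete valuation rings. We also prove versions of both theorems for all pairs
$(R,I)$, using derived completeness and flatness along $I$. Finitely generated
noncommutative examples show that this flatness condition cannot be
strengthened.
\end{abstract}
\maketitle

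\section{Introduction}

Monsky and Washnitzer~\cite{MW} set up their theory of weak completions over a
Noetherian commutative ring $R$ with an ideal $I$. The weak completion of a
commutative $R$-algebra consists of the $I$-adically convergent series whose
degrees grow at most linearly with the exponent of $I$. In most applications,
$R$ is a complete discrete valuation ring $V$ and $I$ is generated by a
uniformiser $\pi$. Other natural base rings are the ring of integers of
$\mathbb C_p$ and rings such as $V[[t]]$ that parametrise families.

Over $V$, Corti\~nas, Cuntz, Meyer and Tamme~\cite{CCMT} obtain the weak
completion by completing an algebra $A$ in its linear growth bornology. This
makes sense for noncommutative algebras. Meyer and Mukherjee~\cite{MM} call a
bornological $V$-algebra a \emph{dagger algebra} if it is complete,
bornologically torsion-free and semi-dagger. Their main results say that an
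extension of dagger algebras is a dagger algebra and that the completion of
$\ling{(\torf A)}$ is the universal dagger algebra under $A$
\cite[Theorems 5.2 and 5.3]{MM}. The hardest step is that completions preserve
bornological torsion-freeness \cite[Theorem 4.6]{MM}. These results underlie the
analytic cyclic homology theories in \cite{CMM,MM2}, which are also confined to
discrete valuation rings. Normed modules over Banach rings with a
pseudo-uniformiser are studied in~\cite{KM}. We know of no earlier treatment of
the theorems of~\cite{MM} for a general ideal.

The definition of a dagger algebra makes sense for any commutative ring $R$ and
any finitely generated ideal $I$, with torsion understood as $I$-power torsion.
We find the exact range of validity of the three theorems above: \emph{each of
them holds if and only if the scheme}
\[
U=\Spec R\setminus\Spec R/I
\]
\emph{is affine} (Theorem~\ref{the:main}). The ring $R$ need not be Noetherian,
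complete or torsion-free. So the theorems hold for every principal ideal in
every commutative ring, and they fail for the ideal $(\pi,t)$ in $V[[t]]$.

The introduction of~\cite{MM} leaves open whether completions preserve
torsion-freeness in the purely algebraic sense. We prove that they do over $V$
and, more generally, exactly when $U$ is affine.

There is also a theory without any condition on $U$. Multiplication by $\pi$ on
a module $M$ has two generalisations, the maps $M\to\Hom(I,M)$ and
$I\otimes M\to M$. Torsion-freeness concerns the first one. We call $M$
\emph{bornologically flat along $I$} if $J\otimes M\to M$ is a bornological
embedding for every finitely generated ideal $J$ that contains a power of $I$.
We combine this with derived completeness, which is slightly weaker than
completeness. The resulting \emph{pseudo-dagger algebras} include the flat
Monsky--Washnitzer algebras over all Noetherian rings, and over $V$ they are
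exactly the dagger algebras of~\cite{MM}. For every pair $(R,I)$, they are closed
under extensions, and the derived completion of $\ling A$ is the universal
pseudo-dagger algebra under $A$ whenever $A$ is bornologically flat along $I$
(Theorem~\ref{the:general}).

Neither condition can be replaced by its usual stronger form. With ordinary
completeness, the extension theorem fails (Example~\ref{exa:derived_needed}).
And if $R$ is Noetherian, complete and torsion-free, then bornological
completions preserve flatness if and only if $R$ is reduced and of dimension at
most one (Corollary~\ref{cor:flat}). This differs sharply from $I$-adic
completion, which preserves flatness over any Noetherian ring and adic flatness
for any weakly proregular ideal (see~\cite{Ye}). The failure already occurs for
algebras with three generators that are free as $R$-modules.

Our positive results rest on Theorem~\ref{the:tor}: derived completion of
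bornological modules is surjective on $\Tor_1(Q,-)$ for every torsion module
$Q$. This replaces the argument with Banach modules in~\cite{MM}. We use the
standard theory of derived complete modules \cite{BS,Po,Stacks}; for its
relation to ring epimorphisms such as $R\to\mathcal O(U)$ with $U$ affine,
see~\cite{BP}. Section~\ref{sec:semi} and Lemma~\ref{lem:ext} adapt arguments
from \cite{CCMT,MM}. The converse results in Sections \ref{sec:nonaffine}
and~\ref{sec:triangular} are built from the top cohomology module of $U$.

\section{Basic notions}

We fix a commutative unital ring $R$ and an ideal $I=(f_1,\dots,f_r)$, and we
define $U$ as above. Modules, algebras, tensor products, $\Hom$, $\Ext$ and
$\Tor$ are over $R$. Algebras are associative, but need not be unital or
commutative. Let $\Gamma M\subseteq M$ consist of the elements killed by a power
of $I$. We call $M$ \emph{torsion} if $\Gamma M=M$ and \emph{torsion-free} if
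$\Gamma M=0$. An ideal is \emph{open} if it contains a power of $I$. We write
$\widehat M=\varprojlim M/I^nM$ and $M^\vee=\Hom_\Z(M,\mathbb Q/\Z)$. The functor
$M\mapsto M^\vee$ is exact and faithful, and
$\Ext^i(M,Q^\vee)\cong\Tor_i(Q,M)^\vee$.

A \emph{bornological module} is a module with a family of subsets, called
bounded, that contains the finite sets and is stable under subsets, finite
unions and linear spans. The \emph{fine} bornology is the smallest such family;
in the \emph{coarse} bornology, all subsets are bounded. A \emph{bornological
algebra} is an algebra with a module bornology for which the multiplication is
bounded. A \emph{bornological embedding} is an injective bounded linear map under
which bounded sets have bounded preimages. An \emph{extension}
$M'\into M\onto M''$ is a short exact sequence in which the first map is a
bornological embedding and the bounded subsets of $M''$ are the images of those
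of $M$. We then view $M'$ as a submodule of $M$.

\subsection{Completeness}

A module $D$ is \emph{derived complete} if
\[
\Hom(R[1/f_i],D)=\Ext^1(R[1/f_i],D)=0\qquad\text{for }i=1,\dots,r.
\]
Equivalently, the maps $(x_n)\mapsto(x_n-f_ix_{n+1})$ on $D^\N$ are bijective.
We need the following known facts; see \cite[Section 3.4]{BS}, \cite{Po} and
\cite[Tag 091N]{Stacks}.

\begin{proposition}\label{pro:facts}\leavevmode
\begin{enumerate}
\item\label{F1} Derived complete modules are closed under products, extensions,
and kernels, images and cokernels of maps between them.
\item\label{F2} A module is $I$-adically complete if and only if it is derived
complete and $I$-adically separated.
\item\label{F3} If $D$ is derived complete and $D=ID$, then $D=0$.
\item\label{F4} Every module $S$ has a universal map $S\to\Delta S$ to a derived
complete module.
\end{enumerate}
\end{proposition}

Modules killed by $I^n$ are derived complete, so
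$S/I^nS\cong\Delta S/I^n\Delta S$. If $D$ is derived complete, then so is
$\Hom(S,D)$ for any $S$, by~\ref{F1}. Since $R[1/f_i]$ has projective dimension
at most one, a quotient $T$ of a derived complete module is derived complete as
soon as $\Hom(R[1/f_i],T)=0$ for all $i$.

\begin{definition}
A bornological module is \emph{complete} if its $I$-adically complete bounded
submodules are cofinal among the bounded subsets. It is \emph{derived complete}
if its derived complete bounded submodules are cofinal.
\end{definition}

Over $V$, the first notion is that of \cite{CCMT,MM}. For the second one, the
side conditions in \cite[Theorem 2.3]{MM} disappear:

\begin{proposition}\label{pro:two_of_three}
If two terms in an extension $M'\into M\overset{g}\onto M''$ are derived
complete, then so is the third.
\end{proposition}

\begin{proof}
Let $M$ and $M''$ be derived complete. If $S\subseteq M$ is bounded and derived
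complete, then $S\cap M'$ is the kernel of a map from $S$ to a derived complete
submodule of $M''$. So $M'$ is derived complete.

Now let $M'$ be derived complete. Given a bounded submodule $S\subseteq M$,
choose a derived complete bounded submodule $T'\subseteq M'$ containing
$S\cap M'$. Then $T=S+T'$ is an extension of $g(S)$ by $T'$. If $M''$ is derived
complete, we first enlarge $S$ so that $g(S)$ is derived complete; then $T$ is
derived complete. If $M$ is derived complete, we first enlarge $S$ so that it is
derived complete. Then $T$ is the image of $S\oplus T'$ in a derived complete
module. So $T$ and $g(S)=T/T'$ are derived complete.
\end{proof}

\subsection{Completions}

\begin{proposition}\label{pro:completion}
Every bornological module $M$ has universal bounded linear maps
$M\to\overline M$ to a complete bornological module and $M\to\widetilde M$ to a
derived complete one.
\end{proposition}

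\begin{proof}
Let $G=\varinjlim\Delta S$, where $S$ runs through the bounded submodules of $M$.
Give $G$ the bornology generated by the images of the modules $\Delta S$. A
bounded linear map from $M$ to a derived complete bornological module extends
uniquely to a bounded linear map on $G$, by
Proposition~\ref{pro:facts}\ref{F4}. Consider the following two properties of a
bornological module $N$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{sepa} all bounded submodules of $N$ are $I$-adically separated;
\item\label{sepb} for each $i$, every linear map $R[1/f_i]\to N$ with bounded
image is zero.
\end{enumerate}
The first implies the second. Each holds for $N$ if $N$ has a jointly injective
family of bounded linear maps to modules with that property. So there is a
smallest submodule $Z\subseteq G$ for which $G/Z$, with the quotient bornology,
has property~\ref{sepb}. Put $\widetilde M=G/Z$. The image of each $\Delta S$ in
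$\widetilde M$ is derived complete by the remark on quotients above. If $G\to N$
is bounded and $N$ is derived complete, then $N$ has property~\ref{sepb}, so the
kernel contains $Z$. Thus $\widetilde M$ is universal. The same construction with
property~\ref{sepa} gives $\overline M$, by Proposition~\ref{pro:facts}\ref{F2}.
\end{proof}

We call $\overline M$ the \emph{completion} and $\widetilde M$ the \emph{derived
completion}. They agree if $\widetilde M$ happens to be complete. In either of
them, let $S^\cc$ denote the image of $\Delta S$. These submodules are derived
complete and generate the bornology.

\begin{lemma}\label{lem:bilinear}
A bounded bilinear map $b\colon M_1\times M_2\to N$ with \textup(derived\textup)
complete target extends uniquely to a bounded bilinear map on the
\textup(derived\textup) completions. If $A$ is a bornological algebra, then so are
$\overline A$ and $\widetilde A$, and they are universal for bounded algebra
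homomorphisms.
\end{lemma}

\begin{proof}
Let $S_j\subseteq M_j$ be bounded submodules and let $T\supseteq b(S_1,S_2)$ be
bounded and derived complete. The module $\Hom(S_2,T)=\Hom(\Delta S_2,T)$ is
derived complete. So $b$ extends uniquely to
$\Delta S_1\times\Delta S_2\to T$. These maps combine to a bounded bilinear map on
the inductive limits. It descends to the completions because it is a bounded
linear map in each variable. Uniqueness holds for multilinear maps, by the
universal property in one variable at a time. This gives associativity and shows
that extensions of homomorphisms are multiplicative.
\end{proof}

\begin{definition}\label{def:approx}
A bounded linear map $\iota\colon M\to N$ is an \emph{adic approximation} if,
for all $n\in\N$,
\begin{enumerate}
\item\label{A1} the map $M/I^nM\to N/I^nN$ is bijective;
\item\label{A2} every bounded subset of $N$ lies in $\iota(S)+I^nT'$ for some
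bounded submodules $S\subseteq M$ and $T'\subseteq N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:completion_approx}
The maps $M\to\overline M$ and $M\to\widetilde M$ are adic approximations.
\end{lemma}

\begin{proof}
For~\ref{A1}, apply the universal property to $R/I^n$-modules with the coarse
bornology. For~\ref{A2}, use $S^\cc=\iota(S)+I^nS^\cc$.
\end{proof}

\begin{remark}\label{rem:reduce}
The ring $R'=R/\Gamma R$ is torsion-free and has the same scheme $U$. Every
torsion-free $R$-module is an $R'$-module. For $R'$-modules, completeness and
derived completeness do not depend on which ring is used. Neither do the two
completions, because a scalar that kills $M$ also kills $\overline M$ and
$\widetilde M$ by the universal property. So we may assume $R$ to be torsion-free
when we study torsion-free modules.
\end{remark}

\section{Linear growth and semi-dagger algebras}\label{sec:semi}

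For a submodule $S$ of an algebra $A$, put
$S^\diamond=\sum_{i\ge0}I^iS^{i+1}$.

\begin{definition}
A bornological algebra $A$ is \emph{semi-dagger} if $S^\diamond$ is bounded for
all bounded submodules $S$. In general, $\ling A$ denotes $A$ with the
\emph{linear growth bornology}, which is generated by these submodules
$S^\diamond$.
\end{definition}

Over $V$, this agrees with~\cite{MM} by \cite[Proposition 3.4 and Lemma
3.6]{MM}. We have
\[
S^\diamond S^\diamond\subseteq(S+S^2)^\diamond,\qquad
IS^\diamond S^\diamond\subseteq S^\diamond,\qquad
(S^\diamond)^\diamond=S^\diamond.
\]
So $\ling A$ is a semi-dagger bornological algebra, and $A\to\ling A$ is the
universal bounded homomorphism to such an algebra.

\begin{lemma}\label{lem:lg}
The map $A\to\ling A$ is an adic approximation. If $A$ is semi-dagger, then so
are $\overline A$ and $\widetilde A$.
\end{lemma}

\begin{proof}
The first claim follows from
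$S^\diamond\subseteq\sum_{i<n}I^iS^{i+1}+I^n(S+S^{n+1})^\diamond$. If $A$ is
semi-dagger, the bounded submodules $S$ with $IS^2\subseteq S$ are cofinal. For
these, the bilinear maps $(x,y)\mapsto f_ixy$ on $S$ extend to maps
$\Delta S\times\Delta S\to S^\cc$. By the uniqueness of such extensions,
$IS^\cc S^\cc\subseteq S^\cc$. So $(S^\cc)^\diamond=S^\cc$ is bounded.
\end{proof}

The next proof follows that of \cite[Theorem 3.7]{MM}.

\begin{proposition}\label{pro:semi_ext}
Let $A\into B\overset{q}\onto C$ be an extension of bornological algebras. If $A$
and $C$ are semi-dagger, then so is $B$.
\end{proposition}

\begin{proof}
Let $S\subseteq B$ be a bounded submodule. Then $I\cdot q(S)^\diamond$ is a
bounded subalgebra of $C$. Lift it to a bounded submodule $T\supseteq IS$. The
submodule $\Omega=(T+T^2)\cap A$ is bounded in $A$, and $T^2\subseteq T+\Omega$.
So $E=I\Omega^\diamond$ and $W=E+T+TE$ are bounded, and
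\[
IT\cdot W\subseteq TE+(T+I\Omega)+(T+I\Omega)E\subseteq W.
\]
Since $I^2S\subseteq IT\subseteq W$, the submodule
$\sum_{l\ge1}(I^2S)^l\subseteq W$ is bounded. Applied to $S^2$, this shows that
$W'=\sum_{l\ge1}I^{2l}S^{2l}$ is bounded. Hence so is
$S^\diamond=(S+IS^2)+W'(S+IS^2)$.
\end{proof}

\section{Bornological flatness and torsion-freeness}

For a submodule $S\subseteq M$ and an ideal $J$, let
$(S:J)=\{x\in M: Jx\subseteq S\}$.

\begin{definition}\label{def:tf}
A bornological module $M$ is \emph{bornologically torsion-free} if it is
torsion-free and $(S:I)$ is bounded for every bounded submodule $S$.

It is \emph{flat along $I$} if $\Tor_1(R/J,M)=0$ for all finitely generated open
ideals $J$. It is \emph{bornologically flat along $I$} if, in addition, for each
such $J$ and each bounded submodule $S$ there is a bounded submodule $T$ with
\begin{equation}\label{eq:strict}
S\cap JM\subseteq JT.
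\end{equation}
\end{definition}

The two bornological conditions say that $(f_1,\dots,f_r)\colon M\to M^r$ and the
maps $J\otimes M\to M$, respectively, are bornological embeddings. If $R$ is a
valuation ring of rank one and $I=(\pi)$ for a non-zero non-unit $\pi$, then
both mean that multiplication by $\pi$ is a bornological embedding. So both
generalise \cite[Definition 4.1]{MM}.

Let $\torf M$ be $M/\Gamma M$ with the bornology generated by the submodules
$(S:I^n)$, where $n\in\N$ and $S$ is the image of a bounded submodule of $M$.
Since $((S:I^n):I)=(S:I^{n+1})$, the map $M\to\torf M$ is the universal bounded
linear map to a bornologically torsion-free module. If $A$ is a bornological
algebra, then so is $\torf A$, because $(S:I^n)(T:I^m)\subseteq(ST:I^{n+m})$.

\begin{lemma}\label{lem:ext}
Let $M'\into M\overset{g}\onto M''$ be an extension. If $M'$ and $M''$ are
bornologically torsion-free, or bornologically flat along $I$, then so is $M$.
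\end{lemma}

\begin{proof}
The algebraic conditions pass to $M$ by the exact sequences for $\Gamma$ and
$\Tor$. Let $S\subseteq M$ be a bounded submodule. In the first case, choose a
bounded submodule $T$ with $(g(S):I)\subseteq g(T)$ and put $S'=(S+T)\cap M'$.
Then $(S:I)\subseteq T+(S':I)$, where $(S':I)$ is formed in $M'$ and is bounded.

In the second case, choose $T$ with $g(S)\cap JM''\subseteq Jg(T)$ and define
$S'$ as before. Then $S\cap JM\subseteq JT+(S'\cap JM)$. Now $M'\cap JM=JM'$
because $\Tor_1(R/J,M'')=0$. So $S'\cap JM\subseteq JT'$ for a bounded submodule
$T'\subseteq M'$.
\end{proof}

\subsection{Flatness along an ideal}

The following theorem has no hypothesis on $M$ or on the pair $(R,I)$.

\begin{theorem}\label{the:tor}
For every bornological module $M$ and every torsion module $Q$, the map
$\Tor_1(Q,M)\to\Tor_1(Q,\widetilde M)$ is surjective.
\end{theorem}

\begin{proof}
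Since $\Tor$ commutes with filtered colimits, we may assume $I^nQ=0$ for some
$n$. Then $Q^\vee$ is derived complete. Write $\widetilde M=G/Z$ as in the proof
of Proposition~\ref{pro:completion}.

Let $S$ be any module and let $Q^\vee\into E\onto\Delta S$ be an extension of
modules whose pull-back to $S$ splits. Then $S\to\Delta S$ lifts to $E$. Since
$E$ is derived complete, the lifting extends to $\Delta S$, and this extension is
a section by the universal property of $\Delta S$. Thus
$\Ext^1(\Delta S,Q^\vee)\to\Ext^1(S,Q^\vee)$ is injective. Dually,
$\Tor_1(Q,S)\to\Tor_1(Q,\Delta S)$ is surjective. Passing to the colimit shows
that $\Tor_1(Q,M)\to\Tor_1(Q,G)$ is surjective.

We claim that $Z=IZ$. Let $\varphi\colon R[1/f_i]\to G/IZ$ have bounded image. Its
composite with the projection to $G/Z$ vanishes. So $\varphi$ takes values in
$Z/IZ$, and $f_i\varphi=0$. As $f_i$ is invertible on the source, $\varphi=0$.
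Thus $G/IZ$ has property~\ref{sepb}, and the minimality of $Z$ gives the claim.
It follows that $Q\otimes Z=0$. Hence $\Tor_1(Q,G)\to\Tor_1(Q,G/Z)$ is
surjective.
\end{proof}

\begin{theorem}\label{the:flat}
If $M$ is flat along $I$, or bornologically flat along $I$, then so is
$\widetilde M$. If an algebra $A$ is bornologically flat along $I$, then so is
$\ling A$.
\end{theorem}

\begin{proof}
The algebraic condition passes to $\widetilde M$ by Theorem~\ref{the:tor} and to
$\ling A$ trivially. By Lemmas \ref{lem:completion_approx} and~\ref{lem:lg}, it
remains to transfer~\eqref{eq:strict} along an adic approximation
$\iota\colon M\to N$. Let $I^n\subseteq J$ and let $T\subseteq N$ be bounded.
Choose bounded submodules with $T\subseteq\iota(S)+I^nT'$ and
$S\cap JM\subseteq JS'$. Write $x\in T\cap JN$ as $\iota(s)+y$ with $s\in S$ and
$y\in I^nT'$. Then $\iota(s)\in JN$, and so $s\in JM$ by
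Definition~\ref{def:approx}\ref{A1}. Therefore $x\in J(\iota(S')+T')$.
\end{proof}

\subsection{Torsion-freeness in the affine case}

\begin{theorem}\label{the:affine}
Assume that $U$ is affine.
\begin{enumerate}
\item\label{aff1} A torsion-free, derived complete bornological module is
complete.
\item\label{aff2} If $M$ is torsion-free, then $\widetilde M=\overline M$, and
this module is torsion-free.
\item\label{aff3} If $M$ is bornologically torsion-free, then so is
$\overline M$.
\item\label{aff4} If an algebra $A$ is bornologically torsion-free, then so is
$\ling A$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:reduce}, we may assume that $R$ is torsion-free. Then $R$ is a
subring of $K=\mathcal O(U)$, and $K/R$ is torsion because $K[1/f_i]=R[1/f_i]$.
Since $U=\Spec K$ is open in $\Spec R$ and disjoint from $\Spec R/I$, the ring $K$
is flat over $R$ and $IK=K$. Choose $c_i\in K$ and $a\in\N$ with
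\[
\sum_{i=1}^rc_if_i=1,\qquad c_iI^a\subseteq R.
\]
For any module $M$, the kernel of $M\to K\otimes M$ is the torsion module
$\Tor_1(K/R,M)$, and $K\otimes M$ is torsion-free. Hence
\begin{equation}\label{eq:gamma}
\Gamma M\cong\Tor_1(K/R,M).
\end{equation}
We view a torsion-free module $M$ as a submodule of $K\otimes M$.

Let $D$ be a torsion-free, derived complete module and let $D_0=\bigcap I^nD$.
This is the kernel of $D\to\prod D/I^nD$, so it is derived complete. From
$c_iI^{n+a}D\subseteq I^nD$ we get $c_iD_0\subseteq D_0$ and then $D_0=ID_0$. So
$D_0=0$ and $D$ is $I$-adically complete by Proposition~\ref{pro:facts}. This
proves~\ref{aff1}.

If $M$ is torsion-free, then so is $\widetilde M$ by Theorem~\ref{the:tor}
and~\eqref{eq:gamma}. It is complete by~\ref{aff1}. This proves~\ref{aff2}.

For \ref{aff3} and~\ref{aff4}, it now suffices to consider an adic approximation
$\iota\colon M\to N$ with $M$ bornologically torsion-free and $N$ torsion-free,
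and to show that $(T:I)$ is bounded for each bounded submodule $T\subseteq N$.
Choose bounded submodules with $T\subseteq\iota(S)+I^aT'$. For $x\in(T:I)$, write
$f_ix=\iota(s_i)+y_i$ with $s_i\in S$ and $y_i\in I^aT'$. Then
\[
x=(K\otimes\iota)(m)+y,\qquad
m=\sum c_is_i\in K\otimes M,\qquad y=\sum c_iy_i\in T'.
\]
So the class of $m$ in $(K/R)\otimes M$ maps to zero in $(K/R)\otimes N$. The map
between these modules is bijective by Definition~\ref{def:approx}\ref{A1},
because $K/R$ is a filtered union of modules killed by powers of $I$. Thus
$m\in M$. Since $I^am\subseteq S$, we conclude that
$(T:I)\subseteq\iota((S:I^a))+T'$, which is bounded.
\end{proof}

For $R=V$, statement~\ref{aff2} answers the question from the introduction
of~\cite{MM}.

\section{Dagger algebras}

\begin{definition}
A semi-dagger algebra is called a \emph{dagger algebra} if it is complete and
bornologically torsion-free. It is called a \emph{pseudo-dagger algebra} if it is
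derived complete and bornologically flat along $I$.
\end{definition}

Over $V$, both classes equal the class of dagger algebras in~\cite{MM}, by
Theorem~\ref{the:affine}\ref{aff1} and the remarks after
Definition~\ref{def:tf}.

\begin{theorem}\label{the:main}
For a commutative ring $R$ with a finitely generated ideal $I$, the following
are equivalent:
\begin{enumerate}
\item\label{m1} $U=\Spec R\setminus\Spec R/I$ is affine;
\item\label{m2} completions of torsion-free bornological modules are
torsion-free;
\item\label{m3} completions of bornologically torsion-free modules are
bornologically torsion-free;
\item\label{m4} $\ling A$ is bornologically torsion-free whenever $A$ is;
\item\label{m5} $A^\dagger=\overline{\ling{(\torf A)}}$ is a dagger algebra for
every bornological algebra $A$;
\item\label{m6} $A^\dagger$ is a dagger algebra for every finitely generated
algebra $A$ with the fine bornology;
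\item\label{m7} every extension of a dagger algebra by a dagger algebra is a
dagger algebra.
\end{enumerate}
If they hold, then $A\to A^\dagger$ is the universal bounded homomorphism from
$A$ to a dagger algebra.
\end{theorem}

\begin{proof}
Assume~\ref{m1}. Theorem~\ref{the:affine} gives \ref{m2}--\ref{m4}. Together with
Lemma~\ref{lem:lg}, these give \ref{m5} and~\ref{m6}. The universal property of
$A^\dagger$ is the composite of those of its three construction steps. An
extension of dagger algebras is derived complete, semi-dagger and bornologically
torsion-free by Propositions \ref{pro:two_of_three} and~\ref{pro:semi_ext} and
Lemma~\ref{lem:ext}. It is then complete by
Theorem~\ref{the:affine}\ref{aff1}. This gives~\ref{m7}.

If $U$ is not affine, we may assume $R$ to be torsion-free by
Remark~\ref{rem:reduce}. Then \ref{m2}--\ref{m4} fail by
Proposition~\ref{pro:bad_completion}, \ref{m7} fails by
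Proposition~\ref{pro:bad_extension}, and \ref{m5} and~\ref{m6} fail by
Corollary~\ref{cor:bad_algebra}. These results are proved in the next two
sections.
\end{proof}

\begin{theorem}\label{the:general}
Let $R$ be any commutative ring and $I$ any finitely generated ideal.
\begin{enumerate}
\item If $A\into B\onto C$ is an extension of bornological algebras and $A$ and
$C$ are pseudo-dagger algebras, then so is $B$.
\item If a bornological algebra $A$ is bornologically flat along $I$, then
$\widetilde{\ling A}$ is a pseudo-dagger algebra, and $A\to\widetilde{\ling A}$ is
the universal bounded homomorphism to a pseudo-dagger algebra. It is an
isomorphism modulo $I^n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement combines Propositions \ref{pro:two_of_three}
and~\ref{pro:semi_ext} with Lemma~\ref{lem:ext}. By Lemmas \ref{lem:bilinear}
and~\ref{lem:lg}, $\widetilde{\ling A}$ is the universal derived complete
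semi-dagger algebra under $A$. It is bornologically flat along $I$ by
Theorem~\ref{the:flat}. The last claim is part of
Lemma~\ref{lem:completion_approx}.
\end{proof}

The following example extends \cite[Theorem 3.2.1]{CCMT} to Noetherian base
rings, along the lines of the proof given there.

\begin{example}
Let $R$ be Noetherian and let $P=R[x_1,\dots,x_d]$ with the fine bornology. Let
$P_c$ consist of the polynomials of degree at most $c$. Then $P_c^\diamond$ is a
finitely generated module over the Noetherian ring $R[IP_c]$. The functor $\Delta$
commutes with restriction of scalars and is the adic completion on finitely
generated modules over Noetherian rings (see~\cite{Stacks}). So
$\Delta(P_c^\diamond)=\widehat{P_c^\diamond}$. As $P_c^\diamond$ is a direct sum of
modules $I^{k(\mu)}x^\mu$, its completion embeds into
$\widehat R[[x_1,\dots,x_d]]$. The union of these completions is the weak
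completion $P^{\mathrm w}$ of~\cite{MW}. Hence
$\widetilde{\ling P}=\overline{\ling P}=P^{\mathrm w}$.

Now let $A=P/\mathfrak a$ with the fine bornology. The ring $P^{\mathrm w}$ is
Noetherian~\cite{Fu}, and $I$ maps into its Jacobson radical~\cite{MW}. So
$P^{\mathrm w}/\mathfrak aP^{\mathrm w}$ is $I$-adically separated and is the weak
completion of $A$. With the quotient bornology, it is complete and semi-dagger,
and it has the universal properties of both $\widetilde{\ling A}$ and
$\overline{\ling A}$. If $A$ is flat, then it is bornologically flat along $I$,
since $S\cap JA$ in~\eqref{eq:strict} is finitely generated. So the weak
completion of a flat, finitely generated, commutative algebra is a pseudo-dagger
algebra.
\end{example}

\section{Counterexamples in the non-affine case}\label{sec:nonaffine}

Following Quillen~\cite{Qu}, we call a module $N$ \emph{firm} if $I\otimes N\to N$
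is bijective. Equivalently, $N=IN$ and $\Tor_1(R/I,N)=0$.

\begin{lemma}\label{lem:firm}
Let $Y\into X\onto N$ be a short exact sequence with $X$ free and $N$ firm. Then
$\Delta Y\to\Delta X$ is bijective. Hence $Y\cap I^nX=I^nY$ for all $n$, and every
linear map from $Y$ to a derived complete module extends to $X$.
\end{lemma}

\begin{proof}
Firmness gives $Y/IY\cong X/IX$. So $\Delta Y\to\Delta X$ is bijective modulo $I$.
Its cokernel vanishes by Proposition~\ref{pro:facts}\ref{F3}. Since $X$ is free,
$X\to\Delta X$ lifts to $\Delta Y$, and the lifting extends to a section. So the
kernel $D$ is a direct summand of $\Delta Y$. Then $D/ID=0$, and $D=0$ as before.
\end{proof}

For the rest of this section, $R$ is torsion-free and $U$ is not affine. The
module in the next lemma is the top local cohomology module of $R$ with support
in $I$. The right exactness argument that we use is standard; see~\cite{He} for
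such modules and their duals over Noetherian local rings.

\begin{lemma}\label{lem:H}
There is a countably presented torsion module $H\neq0$ with $Q\otimes H=0$ and
$\Tor_1(Q,H)=0$ for all torsion modules $Q$. In particular, $H$ is firm.
\end{lemma}

\begin{proof}
Every quasi-coherent sheaf on $U$ has the form $L\otimes\mathcal O_U$ for a module
$L$. Its cohomology is computed by the alternating \v Cech complex for the cover
by the sets $\Spec R[1/f_i]$. By Serre's criterion \cite[Tag 01XF]{Stacks}, there
is a largest $d\ge1$ for which the functor
$L\mapsto H^d(U,L\otimes\mathcal O_U)$ is non-zero. This functor is right exact
and commutes with direct sums. So it is isomorphic to $L\mapsto L\otimes H$, where
$H=H^d(U,\mathcal O_U)\ne0$. The module $H[1/f_i]$ is a higher cohomology group of
an affine scheme, so $H$ is torsion. If $L\into F\onto Q$ is exact with $F$ free
and $Q$ torsion, then $L$ and $F$ define the same sheaf on $U$. Thus
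$L\otimes H\cong F\otimes H$, which gives the two vanishing statements.

Each localisation $R[1/f]$ has a resolution of length one by countably generated
free modules. So the \v Cech complex of $\mathcal O_U$ is quasi-isomorphic to a
bounded complex $F^\bullet$ of such modules. It is exact above degree $d$, so the
cycles in $F^d$ form a direct summand. Hence $H$ is countably presented.
\end{proof}

\begin{proposition}\label{pro:bad_completion}
There is a bornologically torsion-free module whose completion is not
torsion-free. There is a bornologically torsion-free algebra $A$ for which
$\ling A$ is not bornologically torsion-free.
\end{proposition}

\begin{proof}
Choose $Y\into X\onto H$ with $X$ free, and $0\ne h\in H$ with $Ih=0$. Let
$S\subseteq X$ be the preimage of $Rh$. Then $IS\subseteq Y$. Since $H=I^nH$, the
element $h$ has a preimage $e_n\in I^nX$ for each $n$. Lemma~\ref{lem:firm} gives
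\begin{equation}\label{eq:en}
e_n\in S\setminus Y,\qquad e_{n+1}-e_n\in I^nY,\qquad Ie_n\subseteq I^nY.
\end{equation}
With the coarse bornology, $S$ is bornologically torsion-free and its completion
is $\widehat S$. The sequence $(e_n)$ converges in $\widehat S$. Its limit is
killed by $I$, and it is non-zero because $\widehat S\to Rh$ maps it to $h$.

Let $A=(R\oplus S)[z]$ with $S\cdot S=0$. Give it the bornology generated by the
submodules $A_c$ of polynomials of degree at most $c$. Then $(A_c:I)=A_c$, so $A$
is bornologically torsion-free. By~\eqref{eq:en}, all the elements $e_nz^n$ lie in
$(A_1^\diamond:I)$. For $n>c$, the coefficient of $z^n$ in an element of
$A_c^\diamond$ lies in $I\oplus IS$, so $e_nz^n\notin A_c^\diamond$. Thus
$(A_1^\diamond:I)$ is unbounded in $\ling A$.
\end{proof}

The next proof borrows the use of an extended summation map from
\cite[Example 2.6]{MM}.

\begin{proposition}\label{pro:bad_extension}
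There is a short exact sequence $P\into E\onto C$ in which $P$ and $C$ are
torsion-free and $I$-adically complete, but $E$ is not $I$-adically separated.
With the coarse bornologies and the zero multiplications, this is an extension of
dagger algebras that is not a dagger algebra.
\end{proposition}

\begin{proof}
Let $P=H^\vee\neq0$. This is a projective limit of modules killed by powers of
$I$, so it is $I$-adically complete by Proposition~\ref{pro:facts}.
Lemma~\ref{lem:H} gives $\Hom(Q,P)=\Ext^1(Q,P)=0$ for torsion modules $Q$. So $P$
is torsion-free, and $P\cong\Hom(J_n,P)$ for $J_n=(f_1^n,\dots,f_r^n)$. If $L_n$ is
the kernel of $R^r\onto J_n$, we get an exact sequence
\[
0\to P\xrightarrow{\alpha_n}P^r\to\Hom(L_n,P),\qquad
\alpha_n(x)=(f_1^nx,\dots,f_r^nx).
\]
The cokernel $C_n$ of $\alpha_n$ is derived complete and embeds into a product of
copies of $P$. The same holds for $C=\prod_nC_n$, which is therefore torsion-free
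and $I$-adically complete.

The submodule $\bigoplus_\N P\subseteq\prod_\N P$ is a directed union of direct
summands. So the inclusion stays injective after tensoring with $H$. Since
$\Hom(-,P)\cong(-\otimes H)^\vee$, the summation map $\bigoplus_\N P\to P$ extends
to a linear map $\sigma\colon\prod_\N P\to P$. Push the short exact sequence
\[
\prod_\N P\xrightarrow{\prod\alpha_n}\prod_\N P^r\longrightarrow C
\]
out along $\sigma$ to get $P\into E\onto C$. In $E$, an element $x\in P$ equals the
class of $\alpha_n(x)$, placed in the $n$th factor, for every $n$. Hence
$P\subseteq\bigcap_nI^nE$.
\end{proof}

The same construction shows that Theorem~\ref{the:general} needs derived
completeness.

\begin{example}\label{exa:derived_needed}
Let $R=V[[t]]$ and $I=(\pi,t)$. Then $H=R[1/\pi t]/(R[1/\pi]+R[1/t])$ satisfies
$\pi H=H$. So $\pi$ acts injectively on $P$, $C$ and $E$. Give $P[1/\pi]$ the
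bornology generated by the submodules $\pi^{-k}P$, and likewise for $E$ and $C$.
We get an extension $P[1/\pi]\into E[1/\pi]\onto C[1/\pi]$. All three terms are
bornologically flat along $I$ because $\pi$ acts on them with a bounded inverse.
The outer terms are complete, and the middle one is not.
\end{example}

\section{Dagger completions of triangular algebras}\label{sec:triangular}

The pair $(R,I)$ is arbitrary again. We are going to realise firm modules inside
completions of finitely generated algebras. These algebras are modelled on Hall's
finitely generated soluble groups with large centre~\cite{Ha}.

Let $X$ be a free module and let $(m_n)_{n\in\N}$ be a sequence that generates it.
Identify $X$ with a quotient module of $R[z]$ through $z^n\mapsto m_n$. Let
\[
A=A(X,m)=
\begin{pmatrix}0&R[z]&X\\0&zR[z]&R[z]\\0&0&0\end{pmatrix}.
\]
Matrix multiplication over $R[z]$ descends to $A$ because all products with the
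upper right corner vanish. This algebra is free as a module. It is generated by
$u=E_{12}$, $w=zE_{22}$ and $v=E_{23}$, and $uw^nv=m_n\in X\subseteq A$. We give
$A$ the fine bornology. Let $A_c$ for $c\ge1$ be the span of the words of length at
most $c$ in $u,v,w$. The submodules $A_c^\diamond$ generate the bornology of
$\ling A$. Let $p\colon A\to X$ be the projection to the corner. It kills all
words except those of the form $uw^nv$, and $n+2\le c(i+1)$ implies
$i\ge\lfloor n/c\rfloor$. Therefore
\begin{equation}\label{eq:corner}
I^{n+1}m_n\subseteq A_1^\diamond,\qquad
p(A_c^\diamond)\subseteq\sum_{n\in\N}I^{\lfloor n/c\rfloor}m_n.
\end{equation}

\begin{theorem}\label{the:realise}
Let $N$ be a countably presented firm module whose finitely generated submodules
are $I$-adically complete. Assume that $N/N_0$ is torsion for some finitely
generated submodule $N_0$. Then there is an algebra $A=A(X,m)$ such that $N$ is a
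direct summand of both modules $\widetilde{\ling A}$ and $\overline{\ling A}$.
\end{theorem}

\begin{proof}
Write $N$ as the colimit of a sequence of finitely presented modules. Present $N$
by their generators and relations, together with the relations given by the
transition maps. This yields a short exact sequence
$Y\into X\overset{q}\onto N$, a countable basis $(x_k)$ of $X$ and countably many
generators $y_n$ of $Y$, such that each $x_k$ occurs in only finitely many $y_n$.

Choose distinct odd positive integers $\nu(n,j)$ for $n\in\N$ and $1\le j\le r$,
and choose $b_n$ with $I^{b_n}\subseteq\sum_jf_j^{\nu(n,j)+1}R$. Since $N=IN$, there
is a linear map $\theta\colon X\to X$ with $q\theta=q$ such that
$\theta(x_k)\in I^{b_n}X$ for each of the finitely many $n$ for which $x_k$ occurs
in $y_n$. Then $\theta(y_n)\in Y\cap I^{b_n}X=I^{b_n}Y$ by Lemma~\ref{lem:firm}. So
we may choose $m_{\nu(n,j)}\in Y$ with
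\[
\theta(y_n)=\sum_{j=1}^rf_j^{\nu(n,j)+1}m_{\nu(n,j)}.
\]
Next choose $a_k$ with $I^{a_k}q(x_k)\subseteq N_0$ and distinct even numbers
$\ell_k\ge ka_k$. Put $m_{\ell_k}=x_k$, and let all remaining $m_n$ be zero. Let
$A=A(X,m)$. Now~\eqref{eq:corner} gives
\[
\theta(Y)\subseteq A_1^\diamond,\qquad
qp(A_c^\diamond)\subseteq N_0+\sum_{k<c}Rq(x_k).
\]

Give $N$ the fine bornology, which is complete by assumption. The second
inclusion says that $qp\colon\ling A\to N$ is bounded. So it induces a bounded map
$\rho\colon\widetilde{\ling A}\to\overline{\ling A}\to N$. Let
$\iota\colon A\to\widetilde{\ling A}$ be the canonical map. By the first inclusion,
$\iota\theta$ maps $Y$ into the bounded, derived complete submodule
$D=(A_1^\diamond)^\cc$. Lemma~\ref{lem:firm} extends $\iota\theta|_Y$ to a linear map
$s\colon X\to D$. Then $\iota\theta-s=\sigma q$ for a linear map
$\sigma\colon N\to\widetilde{\ling A}$.

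We have $\rho\iota\theta=q$. In particular, $\rho s$ vanishes on $Y$ and induces a
map $N\to\rho(D)$. This map is zero because $N=IN$ and the bounded submodule
$\rho(D)$ is $I$-adically separated. Hence $\rho\sigma=\mathrm{id}_N$. Since $\rho$
factors through $\overline{\ling A}$, both claims follow.
\end{proof}

\begin{corollary}\label{cor:bad_algebra}
Let $R$ be torsion-free and let $U$ be non-affine. Then there is an algebra $A$
with three generators, free as a module and with the fine bornology, such that
$\overline{\ling{(\torf A)}}$ is not torsion-free.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{the:realise} to the torsion module $H$ of Lemma~\ref{lem:H},
with $N_0=0$. Here $A=\torf A$, because $(F:I)=F$ for the span $F$ of finitely many
basis elements.
\end{proof}

This completes the proof of Theorem~\ref{the:main}.

\begin{example}
Let $R=V$. Theorem~\ref{the:realise} applies to the fraction field $N=V[1/\pi]$.
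So there is a finitely generated algebra $A$, free as a $V$-module, whose dagger
completion contains a copy of $V[1/\pi]$ as a submodule. This copy lies in the
kernel of $A^\dagger\to\widehat A$. Thus the description of $A^\dagger$ as a
subalgebra of $\widehat A$ in \cite[Theorem 3.2.1]{CCMT} does not extend to
noncommutative algebras.
\end{example}

Theorem~\ref{the:flat} only controls open ideals and hence their direct summands.
Over a complete Noetherian base, no other ideal can be controlled:

\begin{theorem}\label{the:optimal}
Let $R$ be Noetherian, $I$-adically complete and torsion-free. For an ideal $J$,
the following are equivalent:
\begin{enumerate}
\item\label{o1} there is an ideal $J'$ such that $J\cap J'=0$ and $J+J'$ is open;
\item\label{o2} $J\otimes\widetilde M\to\widetilde M$ is injective for every
bornological module $M$ that is flat over $R$;
\item\label{o3} this map is injective for $M=\ling A$ and all the algebras
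$A=A(X,m)$;
\item\label{o4} $J_{\mathfrak p}$ is $0$ or $R_{\mathfrak p}$ for each closed point
$\mathfrak p$ of $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{the:flat} for the open ideal $J\oplus J'$ shows that \ref{o1}
implies~\ref{o2}, which contains~\ref{o3}.

Let $\mathfrak p$ be a closed point of $U$ with residue field
$\kappa(\mathfrak p)$. Then $\kappa(\mathfrak p)=(R/\mathfrak p)[1/f_i]$ whenever
$f_i\notin\mathfrak p$, and there is such an $i$. So $\kappa(\mathfrak p)$ is
countably presented and firm, and its quotient by $R/\mathfrak p$ is torsion. All
finitely generated $R$-modules are $I$-adically complete. Thus
Theorem~\ref{the:realise} applies to $\kappa(\mathfrak p)$. So \ref{o3} gives
$\Tor_1(R/J,\kappa(\mathfrak p))=0$. Then $(R/J)_{\mathfrak p}$ is free over
$R_{\mathfrak p}$, which gives~\ref{o4}.

Assume~\ref{o4} and let $J'$ be the annihilator of $J$. The finitely generated
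modules $R/(J+J')$ and $J\cap J'$ vanish at all closed points of $U$ and hence on
$U$. So they are torsion. Since $R$ is torsion-free, this gives~\ref{o1}.
\end{proof}

\begin{corollary}\label{cor:flat}
Let $R$ be as in Theorem~\textup{\ref{the:optimal}}. If $R$ is reduced and of Krull
dimension at most one, then $\overline M=\widetilde M$ is flat for every
bornological module $M$ that is flat over $R$. Otherwise, there is an algebra
$A=A(X,m)$ for which neither $\overline{\ling A}$ nor $\widetilde{\ling A}$ is flat.
\end{corollary}

\begin{proof}
Let $R$ be reduced and of dimension at most one. All maximal ideals contain $I$
because $R$ is complete. So $U$ consists of minimal primes. It is finite and
discrete, hence affine, and its local rings are fields. Every ideal therefore
satisfies Theorem~\ref{the:optimal}\ref{o4}, and $\widetilde M$ is flat. It equals
$\overline M$ by Theorem~\ref{the:affine}\ref{aff2}, since flat modules over the
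torsion-free ring $R$ are torsion-free.

Conversely, suppose that no algebra as in the statement exists. Then
Theorem~\ref{the:realise} shows that $\kappa(\mathfrak p)$ is flat for all closed
points $\mathfrak p$ of $U$. So the local rings at these points are fields. Every
point of $U$ specialises to a closed one, so all points of $U$ are closed and $U$
is reduced. Then $R\subseteq\prod R[1/f_i]$ is reduced. A minimal prime
$\mathfrak p$ of $R$ is associated and hence lies in $U$. So
$(R/\mathfrak p)[1/f_i]$ is a field for some $i$. By the Artin--Tate theorem
\cite[Theorem 146]{Ka}, a Noetherian domain with this property has dimension at
most one.
\end{proof}

The summands in Theorem~\ref{the:realise} map to zero in $\widehat A$. One might
therefore hope to save Theorem~\ref{the:main}\ref{m6} for non-affine $U$ by passing
to the image in $\widehat A$, as in the original definition of Monsky and
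Washnitzer. The last example shows that this fails as well.

\begin{example}
Let $R$ be Noetherian and torsion-free and let $U$ be non-affine. For $k\ge1$, take
a sequence $Y_k\into X_k\onto H$ with $X_k$ free of countable rank, and put
$X=\bigoplus X_k$. Fix $0\ne h\in H$ with $Ih=0$ and distinct odd positive integers
$\nu(k,i,j)$ for $1\le i,j\le r$. By~\eqref{eq:en}, $h$ has a preimage
$g_k\in X_k$ with
\[
f_ig_k=\sum_{j=1}^rf_j^{\nu(k,i,j)+1}m_{\nu(k,i,j)}\qquad(1\le i\le r)
\]
for suitable $m_{\nu(k,i,j)}\in Y_k$. Let $Y_k'$ be the span of these $r^2$
elements. There is $b_k$ with $g_k\notin Y'_k+I^{b_k}X_k$. Otherwise Krull's
intersection theorem, applied in a finitely generated free summand of $X_k$, would
give $(1-a)g_k\in Y_k'$ for some $a\in I$, and so $h=0$. Place a basis of each $X_k$
in the sequence $(m_n)$ at distinct even positions $n\ge kb_k$, and let the
remaining $m_n$ be zero.

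Let $A=A(X,m)$ and let $W$ be the image of $\overline{\ling A}$ in $\widehat A$, with
the quotient bornology. By~\eqref{eq:corner}, $Ig_k\subseteq A_1^\diamond$ for all
$k$. For $k\ge c$, the projection $\widehat A\to X_k/(Y_k'+I^{b_k}X_k)$ kills
$A_c^\diamond$ by~\eqref{eq:corner}, and hence the image of $(A_c^\diamond)^\cc$. It
does not kill $g_k$. So $\{g_k:k\ge1\}$ is unbounded in $W$, and $W$ is not
bornologically torsion-free.
\end{example}

\end{document}
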